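# Effective curve classes on holomorphic symplectic varieties of K3 type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayer, Hassett and Tschinkel described the closed real cone spanned by curves on a projective manifold of K3$^{[n]}$ type. We determine exactly which integral classes are represented by curves. The resulting monoid contains every lattice point of the Mori cone when the Picard number is at most two. In Picard number three it can miss lattice points in the interior of the cone.

## 1. Introduction

Let $X$ be a complex projective manifold of K3$^{[n]}$ type, $n\ge2$, with Picard number $\rho(X)$ and an ample class $h$. Markman [Mar, §9] constructs an extension of lattices and Hodge structures
$$H^2(X,\mathbb Z)=v^\perp\subset\Lambda(X)\cong U^4\oplus E_8(-1)^2,$$
where $v$ is primitive and $v^2=2n-2$. The dual map $\theta:\Lambda(X)\to H_2(X,\mathbb Z)$ is surjective with kernel $\mathbb Zv$. We identify it with orthogonal projection to $v^\perp\otimes\mathbb Q$. Write $\Lambda(X)_{\rm alg}$ for the integral Hodge classes, and put
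$$\Delta(X)=\{\theta(a): a\in\Lambda(X)_{\rm alg},\ a^2\ge-2,\ |(a,v)|\le v^2/2,\ (a,h)>0\}.$$

Let $\mathrm{Eff}(X)\subset H_2(X,\mathbb Z)$ be the monoid of classes of effective one-cycles. Let $\mathrm{Rat}(X)$ be the submonoid of classes of *rational cycles*, meaning effective sums of rational curves. Let $\mathbb N\Delta(X)$ be the monoid generated by $\Delta(X)$.

### Previous results

Bayer, Hassett and Tschinkel [BHT, Theorem 1] proved that the Mori cone is generated by the positive cone and $\Delta(X)$. This extends the result of Bayer and Macrì [BM2] for moduli spaces. It is also shown in [BHT], and independently by Mongardi [Mon], that each extremal ray contains an effective class of square at least $-(n+3)/2$. Mongardi and Amerik–Verbitsky [AV] established the deformation invariance of walls for general hyperkähler manifolds.

On the integral side, rational curves in primitive classes are constructed in [CK, KLM, CMP, MO]. Mongardi and Ottem proved the integral Hodge conjecture for one-cycles. Their Theorem 0.2 in [MO] states that the semigroup of effective curve classes is "generated (over $\mathbb Z$) by classes of rational curves". These statements give no criterion for a given lattice point of the Mori cone to be effective.

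### New results

**Theorem A.** *For every complex projective manifold $X$ of K3$^{[n]}$ type,*
$$\mathrm{Eff}(X)=\mathrm{Rat}(X)=\mathbb N\Delta(X).$$

Passing to closed real cones recovers [BHT, Theorem 1]. Only finitely many elements of $\Delta(X)$ have degree below a given bound, so Theorem A decides effectivity by a finite lattice computation. It also extends the bound on extremal rays to all generators of the monoid.

**Corollary B.** *A nonzero effective class that is not a sum of two nonzero effective classes is primitive, lies in $\Delta(X)$, and has square at least $-(n+3)/2$. It is the class of an irreducible rational curve.*

The monoid carries more information than the cone.

**Theorem C.** *If $\rho(X)\le2$, every integral class in the Mori cone is effective. There is a projective $X$ of K3$^{[27]}$ type with $\rho(X)=3$, and an integral class $\beta$ in the interior of its Mori cone, such that $2\beta$ is effective and $\beta$ is not.*

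The main task is to constrain curves of arbitrary genus, which need not deform with their Hodge classes. On a moduli space we decompose the class of any curve using a stability condition whose imaginary part is $(v,\cdot)$ (§3). This settles $\rho\ge4$. The case $\rho\le2$ is elementary (§5).

When $\rho=3$, the variety need not be a moduli space. We show that it becomes one modulo infinitely many primes (§6). Sections 3, 5 and 6 prove generation by rational curves with nonnegative coefficients independently of [MO]. A reader who takes [MO, Theorem 0.2] in that sense can replace §6 by it.

### Notation and standard facts

For $\beta=\theta(a)$, let $\|\beta\|$ be the distance from $(a,v)$ to $(2n-2)\mathbb Z$. Set
$$q(\beta)=\min_{\theta(a)=\beta}a^2=\beta^2+\frac{\|\beta\|^2}{2n-2}.$$
Thus $\Delta(X)$ consists of the Hodge classes of positive degree with $q\ge-2$. These satisfy $\beta^2\ge-(n+3)/2$.

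The function $\|\cdot\|$ is subadditive, so $q(k\beta)\le k^2q(\beta)$. Hence, for integral $\beta$ and $k\ge1$,
$$k\beta\in\Delta(X)\ \Longrightarrow\ \beta\in\Delta(X).\tag{1}$$

We use the following forms of the Torelli theorem; see [Mar], and [Mon, AV] for local finiteness.

* **(T1)** An isometry of second cohomology lattices is a parallel transport operator if and only if it preserves orientation and extends to the lattices $\Lambda$. The monodromy group consists of the orientation-preserving isometries acting by $\pm1$ on the discriminant group.
* **(T2)** A parallel transport Hodge isometry taking a Kähler class to a Kähler class is induced by an isomorphism.
* **(T3)** On a connected component of the marked moduli space, the period map is a surjective local isomorphism. Taking Kähler cones identifies each fibre with the set of chambers of a locally finite hyperplane arrangement in the positive cone. The hyperplanes are orthogonal to integral Hodge classes.

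## 2. The classes in $\Delta(X)$ are effective

The methods of this section are known. The deformation argument follows [Ran, BHT], and the construction by pencils follows [CK, KLM, MO]. We give the proofs because we need every class, without passing to a multiple.

**Lemma 2.1.** *Let $f:\mathbb P^1\to X_0$ be a nonconstant map to a manifold of K3$^{[n]}$ type, with*
$$\dim_{[f]}\mathrm{Hom}(\mathbb P^1,X_0)\le2n+1.$$
*Suppose a parallel transport operator takes $f_*[\mathbb P^1]$ to a Hodge class $\beta$ on $X$ with $h\cdot\beta>0$. Then $\beta\in\mathrm{Rat}(X)$.*

*Proof.* Mark $X_0$ and $X$ compatibly. In their component of the marked moduli space, let $\mathfrak M_\beta$ be the locus where $\beta$ is Hodge and is positive on some Kähler class. This is a possibly non-Hausdorff manifold of dimension $20$.

We first check that it is connected. Its periods lie in one connected component $D$ of the hyperplane section $\beta^\perp$ of the period domain. Indeed, this section is connected if $\beta^2<0$. Otherwise it has two components, distinguished by which of $\pm\beta$ lies in the closed positive cone.

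The points of $D$ of Picard number one form a connected dense subset. By (T3), each has exactly one preimage in $\mathfrak M_\beta$, since the only possible wall is $\beta^\perp$. These preimages therefore form a connected dense subset of $\mathfrak M_\beta$.

Over the $21$-dimensional Kuranishi space of $X_0$, the relative space of maps has dimension at least $\chi(f^*T_{X_0})+21=2n+21$ at $[f]$. Its image lies in the Hodge locus of $\beta$. By the assumed bound on the fibre, the image contains an open subset of that locus.

The locus where $\beta$ is represented by a genus zero stable map is closed and analytic, by properness of the space of such maps in a Kähler family. It has nonempty interior in $\mathfrak M_\beta$, so it is all of $\mathfrak M_\beta$. ∎

**Proposition 2.2.** $\Delta(X)\subset\mathrm{Rat}(X)$.

*Proof.* By (1), it suffices to treat a primitive $\beta\in\Delta(X)$. Put $m=\|\beta\|\le n-1$.

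Choose a projective K3 surface $S$ with a primitive class $L$ of square $q(\beta)$, represented by an irreducible rational curve $R$ with at worst nodes. For $L^2=-2$ take a smooth rational curve. For $L^2=0$ take a nodal fibre of an elliptic fibration. For $L^2>0$ use [Ch].

Let $\nu:\mathbb P^1\to R$ be the normalization. Choose $\varphi:\mathbb P^1\to\mathbb P^1$ of degree $m+1$ separating the two preimages of each node. Then $(\varphi,\nu)$ embeds $\mathbb P^1$ in $\mathbb P^1\times S$. Add $n-m-1$ distinct constant sections, at points outside $R$. The resulting family of subschemes defines a map $f:\mathbb P^1\to S^{[n]}$.

A small deformation of this family is again a disjoint union of smooth rational curves. The constant sections remain constant, and $R$ cannot move because $S$ is not uniruled. Only $\varphi$ and the added points vary. Therefore
$$\dim_{[f]}\mathrm{Hom}(\mathbb P^1,S^{[n]})=(2m+3)+2(n-m-1)=2n+1.$$

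Write $H^2(S^{[n]},\mathbb Z)=H^2(S,\mathbb Z)\oplus\mathbb Z\delta$. The class $\beta_0=f_*[\mathbb P^1]$ pairs with the first summand as $L$ does, and $\delta\cdot\beta_0=-\deg\varphi_*\mathcal O=m$. Thus $\beta_0$ is primitive, $\|\beta_0\|=m$, and
$$\beta_0^2=L^2-\frac{m^2}{2n-2}=\beta^2.$$
The two classes have the same square and, up to sign, the same residue in the discriminant group. By Eichler's criterion and (T1), a parallel transport operator takes $\beta_0$ to $\beta$. Now apply Lemma 2.1. ∎

Applying the proposition with a general ample class gives the following.

**Corollary 2.3.** *If $\beta\ne0$ is a Hodge class with $q(\beta)\ge-2$, then $\beta$ or $-\beta$ is effective. In particular, $\beta$ is not orthogonal to an ample class, and $\Delta(X)$ is independent of $h$.*

## 3. Curves in moduli spaces

Let $(S,\alpha)$ be a twisted K3 surface over an algebraically closed field, with the order of $\alpha$ invertible. The category $D^b(S,\alpha)$ has Serre functor $[2]$. Let $N=N(S,\alpha)$ be its numerical Grothendieck group, with the Mukai pairing $-\chi$. By Serre duality, every stable object has class of square at least $-2$.

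Fix $v\in N$ with $v^2>0$, and $h\in N_{\mathbb Q}$ orthogonal to $v$. We consider stability conditions $\sigma=(Z,\mathcal A)$ with
$$Z(w)=-(h,w)+i(v,w).\tag{2}$$
Since $Z$ has discrete image, $\mathcal A$ is Noetherian [AP, Proposition 5.0.1]. Objects of $\mathcal A$ of class $v$ have phase $1/2$.

The following is an integral refinement of the positivity lemma of [BM1]. The objects $F_k$ in its proof come from that lemma and from [AP].

**Proposition 3.1.** *Let $C$ be a smooth connected projective curve. Let $\mathcal E\in D^b(S\times C,\alpha)$ be a family of $\sigma$-stable objects of $\mathcal A$ of class $v$. Then*
$$-[R\mathrm{pr}_{S*}\mathcal E]\equiv\sum_j a_j\pmod{\mathbb Zv}$$
*for finitely many $a_j\in N$ satisfying*
$$a_j^2\ge-2,\qquad |(a_j,v)|\le v^2/2,\qquad (a_j,h)>0.\tag{3}$$

*Proof.* Fix $x\in C$. Put $E=\mathcal E_x$ and $F_k=R\mathrm{pr}_{S*}(\mathcal E\otimes\mathcal O_C(kx))$. There are triangles $F_{k-1}\to F_k\to E$.

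Take cohomology with respect to $\mathcal A$. For $i\ne0,1$, the object $\mathcal H^i(F_k)$ is independent of $k$. There are also exact sequences
$$0\to\mathcal H^0(F_{k-1})\to\mathcal H^0(F_k)\to E\to\mathcal H^1(F_{k-1})\to\mathcal H^1(F_k)\to0.\tag{4}$$
Let $W_k\subset E$ be the image of $\mathcal H^0(F_k)$.

*Step 1: vanishing.* For $G\in\mathcal A$, consider the complex
$$K_G=R\mathrm{pr}_{C*}R\mathcal Hom(\mathrm{pr}_S^*G,\mathcal E)$$
on $C$. Its derived fibres $R\mathrm{Hom}(G,\mathcal E_y)$ lie in degrees $0,1,2$. It is therefore locally a complex of vector bundles in these degrees, and its zeroth cohomology sheaf is locally free. It follows that
$$\mathrm{Hom}(G,F_k[i])=\mathbb H^i(C,K_G(kx))$$
vanishes in each of these cases:

* $i<0$ or $i>3$;
* $i=0$ and $k\ll0$;
* $i=3$ and $k\gg0$.

If the lowest nonzero cohomology object $G$ of $F_k$ is in degree $i$, then $\mathrm{Hom}(G,F_k[i])\neq0$. If the highest one $G$ is in degree $i$, Serre duality gives $\mathrm{Hom}(G,F_k[i+2])\ne0$. The first vanishing thus shows that $F_k$ has cohomology only in degrees $0$ and $1$.

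Every nonzero subobject of $E$ has $\operatorname{Im}Z\ge1$. Hence $\mathcal H^0(F_k)$ stabilizes as $k\to-\infty$. By the second vanishing, its stable value is zero.

Since $\mathcal A$ is Noetherian, $\mathcal H^1(F_k)$ stabilizes as $k\to+\infty$. By the third vanishing, its stable value is zero.

For $k\gg0$, we conclude from (4) that
$$[F_0]+kv=[F_k]=\sum_{j\le k}[W_j],$$
and this sum is finite.

*Step 2: decomposition.* It suffices to decompose $-[W]$ modulo $v$ for a subobject $0\ne W\subsetneq E$. Put $Q=E/W$. The integers $(v,[W])$ and $(v,[Q])$ are nonnegative and have sum $v^2$. One of them is therefore at most $v^2/2$.

Suppose $(v,[W])\le v^2/2$. Refine the Harder–Narasimhan filtration of $W$ to one with stable factors. All factors have phase less than $1/2$, because $E$ is stable. Their classes $w$ satisfy
$$w^2\ge-2,\qquad (h,w)<0,\qquad 0<(v,w)\le v^2/2.$$
The classes $-w$ satisfy (3) and sum to $-[W]$.

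Suppose instead that $(v,[Q])\le v^2/2$. The stable factors of $Q$ have phase greater than $1/2$. Their classes satisfy (3) and sum to $[Q]\equiv-[W]$. ∎

For a moduli space $M$ of stable objects of class $v$, let $\lambda:v^\perp\to H^2(M)$ be Mukai's homomorphism, defined by the Chern character of a quasi-universal family. We choose its sign so that Grothendieck–Riemann–Roch reads
$$\lambda(y)\cdot C=-(y,[R\mathrm{pr}_{S*}\mathcal E]).\tag{5}$$
By Tsen's theorem, every map from a smooth projective curve $C$ to $M$ comes from a family $\mathcal E$.

Over $\mathbb C$ we use two published results.

* The central charges of the distinguished component $\mathrm{Stab}^\dagger(S,\alpha)$ include all $(\Omega,\cdot)$ such that $\operatorname{Re}\Omega,\operatorname{Im}\Omega$ span a positively oriented positive plane orthogonal to no $(-2)$-class of $N$ [Br, HMS].
* Suppose $v$ is primitive and $\sigma\in\mathrm{Stab}^\dagger$ has no strictly semistable objects of class $v$. Then $M_\sigma(v)$ is projective of K3$^{[n]}$ type, and $\lambda$ extends to a Hodge isometry $\widetilde H(S,\alpha,\mathbb Z)\cong\Lambda(M_\sigma(v))$. The Bayer–Macrì divisor is ample [BM1; BM2, §§2–3]. For the central charge (2), this divisor is $\lambda(h)/v^2$.

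**Lemma 3.2.** *Let $h$ be a rational ample class on $X$, and suppose that $\Lambda(X)=\widetilde H(S,\alpha,\mathbb Z)$ as Hodge lattices. After possibly replacing $v$ by $-v$, there is $\sigma\in\mathrm{Stab}^\dagger$ with central charge (2). For any such $\sigma$, there is an isomorphism $X\cong M_\sigma(v)$ under which $\lambda$ is the given identification $v^\perp=H^2(X,\mathbb Z)$.*

*Proof.* By Corollary 2.3, no nonzero $a\in N$ satisfies
$$(a,h)=0,\qquad a^2\ge-2,\qquad |(a,v)|\le v^2/2.\tag{6}$$
In particular, no $(-2)$-class is orthogonal to both $h$ and $v$. The sign of $v$ adjusts the orientation, so $\sigma$ exists.

A strictly semistable object of class $v$ would have a stable factor satisfying (6). Thus $M_\sigma(v)$ is as described above. The Hodge isometry $\lambda$ extends to $\Lambda$ and takes $h$ to an ample class. Apply (T1) and (T2). ∎

**Corollary 3.3.** *Theorem A holds if $\rho(X)\ge4$.*

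*Proof.* The lattice $\Lambda(X)_{\rm alg}$ is indefinite of rank at least five, so it is isotropic by Meyer's theorem. Hence $\Lambda(X)$ is the Mukai lattice of a projective twisted K3 surface [Hu, §2]; see also [PM]. Apply Lemma 3.2, and then apply Proposition 3.1 to the normalization of any curve in $X$. By (5), its class is $\sum\theta(a_j)\in\mathbb N\Delta(X)$. Proposition 2.2 gives the remaining inclusions. ∎

## 4. Rational curves on an arbitrary $X$

**Lemma 4.1.** *Fix $d$. For every sufficiently small polarized deformation $(X_t,h)$ of $(X,h)$, each element of $\Delta(X_t)$ of degree at most $d$ belongs to $\Delta(X)$.*

*Proof.* Such a class $\gamma$ is orthogonal to the symplectic form of $X_t$, has bounded pairing with $h$, and satisfies $\gamma^2\ge-(n+3)/2$. The orthogonal complement of $h$ and the symplectic form in real cohomology is negative definite. Hence only finitely many $\gamma$ occur as $t$ ranges over a compact neighbourhood. Remove the Hodge loci of those that are not Hodge on $X$. ∎

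**Proposition 4.2.** *For every $X$, we have $\mathrm{Rat}(X)=\mathbb N\Delta(X)$.*

*Proof.* Let $\beta$ be indecomposable in $\mathrm{Rat}(X)$. Every map $f:\mathbb P^1\to X$ of class $\beta$ is birational onto its image. We bound the dimension of an irreducible component $\mathcal R$ of the space of these maps, as in [AV]. Consider
$$\mathrm{ev}:\mathcal R\to X\times X,\qquad f\mapsto(f(0),f(\infty)).$$

Let $\omega$ be the symplectic form. For sections $s,t$ of $f^*T_X$, the function $\omega(s,t)$ on $\mathbb P^1$ is constant. Thus the image of $\mathrm{ev}$ is isotropic for $\omega\oplus(-\omega)$, and has dimension at most $2n$.

A general fibre has dimension at most one. Otherwise bend-and-break with two fixed points would decompose $\beta$ in $\mathrm{Rat}(X)$. Therefore $\dim\mathcal R\le2n+1$.

By density of Noether–Lefschetz loci, there are arbitrarily small deformations $X_t$ on which $h$ and $\beta$ remain Hodge and $\rho(X_t)\ge4$. Lemma 2.1 shows that $\beta$ is effective on $X_t$. Corollary 3.3 and Lemma 4.1, with $d=h\cdot\beta$, give $\beta\in\mathbb N\Delta(X)$. The other inclusion is Proposition 2.2. ∎

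## 5. Small Picard number

**Proposition 5.1.** *If $\rho(X)\le2$, every integral class in the Mori cone belongs to $\mathbb N\Delta(X)$. In particular, Theorem A holds for $X$.*

*Proof.* A nonzero class of nonnegative square in the Mori cone lies in $\Delta(X)$. So let $\rho(X)=2$ and $\beta^2<0$.

The ray of $\beta$ lies between the positive cone and an extremal ray of negative square. By [BHT, Theorem 1] and (1), that extremal ray has a primitive generator $\gamma\in\Delta(X)$. Write
$$\beta=P+x\gamma,$$
where $x\geq0$ and $P$ is nef and orthogonal to $\gamma$. Subtracting a multiple of $\gamma$, we may assume $0\le x<1$. If $P=0$, primitivity gives $\beta=0$. Otherwise $P^2>0$, and
$$\beta^2>x^2\gamma^2,\qquad(\beta-\gamma)^2>(1-x)^2\gamma^2.$$

Since $\|\beta\|+\|\beta-\gamma\|\ge\|\gamma\|$, we have $\|\beta\|\ge x\|\gamma\|$ or $\|\beta-\gamma\|\ge(1-x)\|\gamma\|$. Accordingly,
$$q(\beta)\ge x^2q(\gamma)\ge-2\quad\text{or}\quad q(\beta-\gamma)\ge(1-x)^2q(\gamma)\ge-2.$$
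Both $\beta$ and $\beta-\gamma$ are positive on the nef class $P$. By Corollary 2.3, one of them lies in $\Delta(X)$. ∎

*Proof of Theorem C, assuming Theorem A.* It remains to construct the example. Let $\Gamma$ be the even lattice with basis $v,a_1,a_2,c$ and Gram matrix
$$\begin{pmatrix}52&26&26&13\\26&-2&13&-1\\26&13&-2&-1\\13&-1&-1&-4\end{pmatrix}.$$
Let $\theta$ be orthogonal projection to $v^\perp$. Put $\gamma_i=\theta(a_i)$ and $P=\theta(c)-(\gamma_1+\gamma_2)/2$. These three vectors are pairwise orthogonal, with $\gamma_i^2=-15$ and $P^2=1/4$. Thus $\Gamma$ has signature $(2,2)$.

Like every even lattice of rank four, $\Gamma$ embeds primitively in $U^4$. By (T3), there is $X$ of K3$^{[27]}$ type with $\Lambda(X)_{\rm alg}=\Gamma$ and distinguished vector $v$. It is projective by Huybrechts's criterion, since $P^2>0$. Choosing the chamber suitably, and changing the overall sign if necessary, we may assume that $P$ is nef.

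The *level* $4(P,\beta)$ is an integer for each integral Hodge class $\beta$, and is nonnegative on $\Delta(X)$. The classes of level one are
$$\beta_{x,y}=P+\tfrac12(x\gamma_1+y\gamma_2),\qquad x,y\text{ odd}.$$
All have $\|\beta_{x,y}\|=13$. Hence
$$q(\beta_{x,y})=\tfrac14-\tfrac{15}4(x^2+y^2)+\tfrac{13}4\le-4.$$
So $\Delta(X)$ has no element of level one. By Theorem A, no class of level one is effective.

On the other hand, $q(\gamma_i)=-2$. Choose signs $x,y\in\{\pm1\}$ making $x\gamma_1$ and $y\gamma_2$ effective. The class $2P$ is integral, nef and of positive square, so it is effective. Thus $2\beta_{x,y}$ is effective. Finally, $P$ lies in the interior of the Mori cone, and therefore so does $\beta_{x,y}$. ∎

## 6. Picard number three

The use of primes where the Picard number jumps is inspired by the constructions of rational curves on K3 surfaces in [BoHT, LL].

**Proposition 6.1.** *Suppose $X$ is defined over a number field $K\subset\mathbb C$ and $\rho(X)=3$. For infinitely many primes $\mathfrak p$, every curve on the geometric reduction $X_{\mathfrak p}$ is numerically equivalent to a rational cycle.*

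*Proof of Theorem A, assuming Proposition 6.1.* Only $\rho(X)=3$ remains. Let $\beta\in\mathrm{Eff}(X)$ have degree $d$.

First suppose $X$ is defined over a number field $K$. Enlarge $K$ so that a cycle of class $\beta$ and a basis of $\mathrm{Pic}(X)$ are defined over it, and spread these out over some $\mathcal O_K[1/M]$.

The relative scheme of maps from $\mathbb P^1$ of degree at most $d$ has finite type. For almost all $\mathfrak p$, each connected component that meets the fibre over $\mathfrak p$ also meets the generic fibre. Degrees against $\mathrm{Pic}(X)$ are constant on components. Proposition 6.1 therefore gives a rational cycle on $X$ with the same degrees as $\beta$. These degrees determine the homology class, so $\beta\in\mathrm{Rat}(X)$. Apply Proposition 4.2.

In general, spread out $X$, its line bundles and the cycle over a variety defined over $\overline{\mathbb Q}$. Algebraic points are dense in the complex points of this variety. Choose an algebraic fibre $X_t$ close to $X$. Then $\rho(X_t)\ge3$ and $\beta$ is effective on $X_t$. The cases already proved give $\beta\in\mathbb N\Delta(X_t)$, and Lemma 4.1 finishes the proof. ∎

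We now prove Proposition 6.1. We may enlarge $K$ and discard finitely many primes. Put $k=\overline{\mathbb F}_p$, where $p$ is the residue characteristic of $\mathfrak p$.

A *lift* means a smooth projective lift over a discrete valuation ring $O$ finite over $W(k)$. We allow finite extensions of $O$. Its *complex fibre* is taken along an embedding $O\subset\mathbb C$ compatible with $K\subset\mathbb C$. A K3 surface over $k$ lifts together with any collection of at most ten line bundles containing an ample one [LO, Proposition A.1].

### 6.1. A K3 surface attached to the reduction

We use the following theorem of Tayou [Ta, Theorem 4.1], which removes the good reduction hypothesis from the theorem of Shankar, Shankar, Tang and Tayou [SSTT].

> Let $(L,Q)$ be a maximal quadratic lattice of signature $(b,2)$, $b\ge3$. Let $z$ be a point of its GSpin Shimura variety over a number field, lying on no special divisor. Let $D>0$ be represented by $Q$ and prime to a certain integer depending only on $L$ and $z$. Then, at infinitely many places, the reduction of $z$ lies on a special divisor $\mathcal Z(Dm^2)$ for some $m\ge1$.

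These special divisors are flat over $\mathbb Z[1/2]$ [AGHM, §4.5].

**Lemma 6.2.** *For infinitely many $\mathfrak p$, there are a K3 surface $S_0$ over $k$, a nef and big line bundle $L_0$ on it, and an integer $r>0$ prime to $p$, with the following property.*

*For each lift of $(S_0,L_0)$, with complex fibre $(S,L)$, there is a polarized lift $\mathcal X'$ of $(X_{\mathfrak p},h)$ whose complex fibre $X'$ has a primitive isotropic class $e\in\Lambda(X')_{\rm alg}$ such that:*

1. *$(e,h)=0$ and $(e,v)=r$;*
2. *there is a Hodge isometry $e^\perp/\mathbb Ze\cong H^2(S,\mathbb Z)$ taking $h$ to $L$;*
3. *the lattice $\Pi=\Lambda(X')\cap(\mathbb Qv+\mathbb Qe)$ has no $(-2)$-vector $\delta$ with $(\delta,e)>0>(\delta,v)$.*

*Proof. Step 1: the period map.* Take $h$ integral. Put $\Lambda=\Lambda(X)$ and $V=\langle h,v\rangle^\perp\subset\Lambda_{\mathbb Q}$. Let $\mathrm{Sh}$ be the Shimura variety of $\mathrm{SO}(V)$ with a neat level stabilizing $\Lambda\otimes\widehat{\mathbb Z}$. A complex point $[z,g]$ determines the lattice $\Lambda_g=\Lambda_{\mathbb Q}\cap g(\Lambda\otimes\widehat{\mathbb Z})$, with Hodge structure $z$ and Hodge classes $h,v$. Away from finitely many primes, $\mathrm{Sh}$ has a smooth model of finite type whose localizations are the integral canonical models [MP1, Lov].

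Place $(X,h)$ in an algebraic family over a smooth base $B$ with étale period map $B\to\mathrm{Sh}$. The family and the map can be defined over a number field [An; Ya, §3]. After spreading out, the map is still étale. Let $x$ be the reduction of the period point of $X$. By Hensel's lemma, each $O$-point of $\mathrm{Sh}$ lifting $x$ is the period of a polarized lift of $X_{\mathfrak p}$.

*Step 2: an isotropic class.* Put $J=\Lambda_{\rm alg}\cap h^\perp$ and $T=\Lambda_{\rm alg}^\perp\otimes\mathbb Q$. Their signatures are $(1,2)$ and $(2,18)$.

The ternary form $J$ is anisotropic over only finitely many $\mathbb Q_\ell$. A quaternary form over $\mathbb Q_\ell$ with nonsquare determinant is isotropic. By the Hasse–Minkowski theorem, we can therefore choose $D>0$, prime to any prescribed integer, such that $J\oplus\langle-2D\rangle$ is isotropic over $\mathbb Q$.

Apply Tayou's theorem to a maximal lattice in $T$, with $Q(y)=-y^2/2$. Such a lattice represents every integer. The period of $X$ lies on no special divisor, because $T$ has no nonzero Hodge class.

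A finite étale cover of this GSpin Shimura variety maps to $\mathrm{Sh}$, and these maps extend to integral models at almost all primes. By flatness of the special divisors, for infinitely many $\mathfrak p$ we obtain an algebraic point $y=[z_1,g]$ of $\mathrm{Sh}$ reducing to $x$, with $g\in\mathrm{SO}(T)(\mathbb A_f)$ and with a Hodge vector $s\in T$ of square $-2Dm^2$. The lattice $\Lambda_g$ contains $\Lambda_{\rm alg}$. The space $J_{\mathbb Q}\oplus\mathbb Qs$ is isotropic and consists of Hodge classes orthogonal to $h$.

For large $p$, the binary lattice $J\cap v^\perp$ is unimodular over $\mathbb Z_p$, so it represents the unit $-v^2$. Thus $J\otimes\mathbb Z_p$ has an isotropic vector whose pairing with $v$ is a unit. Weak approximation on the quadric of $J_{\mathbb Q}\oplus\mathbb Qs$ gives a primitive isotropic Hodge class $e\in\Lambda_g\cap h^\perp$ with $(e,v)$ positive and prime to $p$.

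The lattice $\Pi=\Lambda_g\cap(\mathbb Qv+\mathbb Qe)$ has exactly one other primitive isotropic vector $e'$ with $(e',v)>0$. It is proportional to $2(e,v)v-v^2e$, so $(e',v)$ is also prime to $p$. Reflection in a $(-2)$-vector of $\Pi$ must interchange $e$ and $e'$. Such a vector is therefore unique up to sign, and pairs with $e$ and $e'$ with opposite signs. Interchanging $e$ and $e'$ if necessary, we obtain condition 3. Set $r=(e,v)$.

*Step 3: the K3 surface.* Regard $\mathrm{Sh}$ as attached to $\Lambda_g$. Put $V'=\langle h,v,e\rangle^\perp$, and let $\mathrm{Sh}'$ be the Shimura variety of $\mathrm{SO}(V')$ with the induced level. Since $p\nmid h^2r$, the lattice $V'\cap\Lambda_g$ is self-dual at $p$.

The quotient $e^\perp/\mathbb Ze$ is the K3 lattice. The image of $h$ in it is a multiple of a primitive vector, whose square $2d'$ divides $h^2$. Projection identifies $V'$ with the orthogonal complement of this vector, and identifies the corresponding lattices at $p$. We obtain morphisms of integral canonical models over $\mathbb Z_{(p)}$,
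$$\mathrm{Sh}\longleftarrow\mathrm{Sh}'\longrightarrow\mathrm{Sh}_{K3,\,2d'}.$$
The left map is finite [MP1, §7]. The right map is a change of level away from $p$, so it is finite étale. The point $y$ comes from $\mathrm{Sh}'$. By finiteness, $x$ is the image of a point $x'\in\mathrm{Sh}'(k)$.

The period map for quasi-polarized K3 surfaces, on its orientation double cover, extends to these integral models [MP2, §5]. It is surjective in characteristic zero, hence in all sufficiently large characteristics by constructibility. Only finitely many $d'$ occur. For large $p$, the image of $x'$ is therefore the period of a quasi-polarized K3 surface $S_0$. Let $L_0$ be the multiple of its quasi-polarization corresponding to $h$. This multiple is prime to $p$, so lifting $L_0$ also lifts the quasi-polarization.

A lift of $(S_0,L_0)$ now gives a lift of $x'$, by étaleness. This gives a lift of $x$, and Step 1 gives $\mathcal X'$. Conditions 1–3 hold at every complex point of $\mathrm{Sh}'$, because $\mathrm{SO}(V')$ fixes $h$ and $\Pi$ pointwise. ∎

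### 6.2. Twisted sheaves

Let $S$ be a K3 surface over $k$ or $\mathbb C$, and let $\alpha\in H^2(S,\mu_r)$. The Mukai vector, computed with the rational Chern character on the associated gerbe, embeds the even lattice $N(S,\alpha)$ in $\mathbb Q\oplus\mathrm{Pic}(S)_{\mathbb Q}\oplus\mathbb Q$. Here $(u,\xi,\tau)^2=\xi^2-2u\tau$, and a point has class $(0,0,1)$. We need three facts.

* If $(u,\xi,\tau)\in N(S,\alpha)$, then $r\xi\in\mathrm{Pic}(S)$ and $r\xi\equiv u\alpha$ in $H^2(S,\mu_r)$. This follows by taking determinants.
* If $(0,0,\tau)\in N(S,\alpha)$, then $\tau\in\mathbb Z$. Indeed, the function field of $S$ is $C_2$, so reduced norms over it are surjective. The localization sequence then shows that a twisted K-class of rank zero and trivial determinant is a combination of points.
* Over $\mathbb C$, let $b$ be an integral lift of $-\alpha$. Multiplication by $\exp(b/r)$ identifies $N(S,\alpha)$ with the integral Hodge classes of the Mukai lattice with B-field $b/r$ [HS]. In particular, every pair $(u,\xi)$ with $u\in\mathbb Z$ satisfying the conditions of the first fact occurs.

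On any lift of $S_0$, smooth proper base change identifies $H^2(S_0,\mu_r)$ with $H^2(S,\mu_r)$, and the gerbes extend over the lift. Specialization gives $N(S,\alpha)\subset N(S_0,\alpha)$. The three facts imply:
$$\text{if }a=(u,\xi,\tau)\in N(S_0,\alpha)\text{ and }r\xi\text{ lifts, then }a\in N(S,\alpha).\tag{7}$$

**Lemma 6.3.** *Suppose $v=(r,0,-(n-1)/r)\in N(S,\alpha)$. Let $H$ be a rational ample class, and put $\eta=(0,H,0)$. Assume that $N(S,\alpha)\cap\eta^\perp$ contains:*

* *(a) no nonzero $a$ with $a^2\ge-2$ and $|(a,v)|\le v^2/2$;*
* *(b) no $\delta$ of positive rank with $\delta^2=-2$ and $(\delta,v)\le0$.*

*Then there is a stability condition $\sigma$ with $Z=-(\eta,\cdot)+i(v,\cdot)$ whose semistable objects of class $v$ and phase $1/2$ are exactly the torsion-free $\mu_H$-semistable sheaves of class $v$. All of them are $\sigma$-stable and $\mu_H$-stable. Over $\mathbb C$, we have $\sigma\in\mathrm{Stab}^\dagger$.*

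*Proof.* We use Bridgeland's tilting construction [Br, §§6–7]; see [HMS, MYY] for twisted surfaces and arbitrary characteristic. Let $\mathcal B$ be the tilt of the category of twisted sheaves at $H$-slope zero, and put $Z_0=(v,\cdot)+i(\eta,\cdot)$.

The objects of $\mathcal B$ with $\operatorname{Im}Z_0=0$ are extensions of points and of shifts $F[1]$, where $F$ is $\mu_H$-stable of slope zero. A point has $Z_0=-r$. If $F$ has class $w=(u,\xi,\tau)$, then
$$(v,w)=u(n-1)/r-r\tau.\tag{8}$$
When $w^2\ge0$, the Hodge index theorem gives $\tau\le0$, so $(v,w)>0$. When $w^2=-2$, the same conclusion is (b). Hence $Z_0$ is a stability function.

The tilt $\mathcal B$ is Noetherian and $Z_0$ is discrete, so Harder–Narasimhan filtrations exist. Over $\mathbb C$, this is a standard geometric stability condition, up to rescaling the axes. Rotating by $i$ gives $\sigma$.

By (a), there are no strictly semistable objects of class $v$. The objects of phase one in $\mathcal B$ are extensions of a zero-dimensional sheaf by $F[1]$, with $F$ torsion-free and $\mu_H$-semistable of slope zero. A stable one of class $-v$ must equal $F[1]$. Moreover, $F$ is then $\mu_H$-stable, since a proper saturated subsheaf of slope zero would give a subobject of the same phase. ∎

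### 6.3. Proof of Proposition 6.1

Take $\mathfrak p,S_0,L_0,r$ from Lemma 6.2.

*Step 1: a stability condition on $S_0$.* Call a nonzero $\zeta\in\mathrm{Pic}(S_0)$ *relevant* if $\zeta^2\ge-r^2(n+3)/2$. The hyperplanes orthogonal to relevant classes are locally finite in the positive cone. Choose an ample $A$ lying on none of them. For all small rational $\epsilon>0$, the class $H=L_0+\epsilon A$ is ample and also lies on none of them.

Lift $(S_0,L_0,A)$, with complex fibre $S$. Let $\mathcal X'$ and $e$ be given by Lemma 6.2. Split off a hyperbolic plane to write
$$\Lambda(X')=\mathbb Z\oplus H^2(S,\mathbb Z)\oplus\mathbb Z,\qquad e=(0,0,-1),\quad v=(r,b,\chi).$$
The period is orthogonal to $e$ and $v$, so this is the twisted Mukai Hodge structure with B-field $b/r$. Put $\alpha=-b\bmod r$. After multiplication by $\exp(-b/r)$, we have
$$v=(r,0,-(n-1)/r),\qquad h=(0,L,0).$$
Thus $\eta=(0,H,0)$ is a rational divisor class on $X'$ close to $h$. For small $\epsilon$, it is relatively ample on $\mathcal X'$.

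We check the hypotheses of Lemma 6.3 on $S_0$. Suppose $a=(u,\xi,\tau)$ violates (a). The vector $(u,0,\tau)$ lies in the hyperbolic plane spanned by $v$ and $e$. Its square is therefore at most $(a,v)^2/v^2\le(n-1)/2$. Hence $\xi^2\ge-(n+3)/2$.

Since $\xi\cdot H=0$, our choice of $H$ forces $\xi=0$. By (7), $a\in\Pi$. Then $\theta(a)$ is a nonzero class on $X'$ orthogonal to $h$, contradicting Corollary 2.3.

Suppose $\delta=(u,\xi,\tau)$ violates (b). By (8), $\tau>0$, and hence $\xi^2>-2$. Again $\xi=0$ and $\delta\in\Pi$, with $(\delta,e)=u>0$. Condition (a) excludes $(\delta,v)=0$, and Lemma 6.2(3) excludes $(\delta,v)<0$.

Thus Lemma 6.3 applies to $S_0$. By specialization and (7), it also applies to the complex fibre of every lift of $(S_0,H)$.

*Step 2: $X_{\mathfrak p}$ is a moduli space.* Let $\mathcal M$ be the relative moduli space of $\mu_H$-semistable twisted sheaves of class $v$ on our lift. All these sheaves are stable, so $\mathcal M$ is a proper algebraic space over $O$ [Lie, §2.3].

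It is smooth by Mukai's argument. The trace $\mathrm{Ext}^2(E,E)\to H^2(\mathcal O)$ is an isomorphism, and it takes the obstruction for $E$ to the obstruction for its trivial determinant. By Lemmas 6.3 and 3.2, after extending $O$ the generic fibres of $\mathcal M$ and $\mathcal X'$ are isomorphic, with $\lambda(\eta)$ corresponding to $\eta$.

Let $M_0$ be the special fibre of $\mathcal M$. For $\ell\ne p$, Mukai's homomorphism in $\ell$-adic cohomology commutes with specialization. It is therefore an isomorphism from $v^\perp\subset H^*(S_0,\mathbb Q_\ell)$ to $H^2(M_0,\mathbb Q_\ell)$; we suppress Tate twists. For every curve $C\subset M_0$, Proposition 3.1 and (5) give
$$\lambda(y)\cdot C=\sum_j(y,a_j)\qquad(y\in v^\perp),\tag{9}$$
where the $a_j\in N(S_0,\alpha)$ satisfy (3) with $\eta$ in place of $h$. In particular, the extension of $\lambda(\eta)$ to $\mathcal M$ is relatively nef.

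We extend the generic isomorphism by a variant of the Matsusaka–Mumford argument. Both relative canonical bundles are trivial, since they are generically trivial and the special fibres are irreducible principal divisors. On the generic fibre, their generators differ by a scalar.

By properness, each of the two birational maps is defined at the generic point of the special fibre of its source. Pulling back the generators in both directions shows that the scalar is a unit. Both maps are therefore étale at these points. So $\mathcal M$ and $\mathcal X'$ are isomorphic in codimension one.

Choose a normal projective model $Y$ with birational morphisms $f:Y\to\mathcal M$ and $g:Y\to\mathcal X'$. The difference $g^*\eta-f^*\lambda(\eta)$ is represented by a $\mathbb Q$-divisor $D'$ exceptional for both maps. It is $f$-nef, and $-D'$ is $g$-nef. The negativity lemma, applied étale locally on the targets, gives $D'=0$.

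As $\eta$ is relatively ample, $g$ contracts the fibres of $f$. It therefore factors through a proper birational morphism $\mathcal M\to\mathcal X'$. This morphism preserves generators of the relative canonical bundles, so it is étale, and hence an isomorphism. In particular, $X_{\mathfrak p}\cong M_0$.

*Step 3: rational cycles.* Fix a summand $a_j=(u_j,\xi_j,\tau_j)$ in (9). Choose a new lift of $S_0$ along which $H$ and $r\xi_j$ lift. The associated moduli space is again smooth and proper, with the same special fibre $M_0$.

Its complex fibre $X''$ is of K3$^{[n]}$ type, with $\lambda(\eta)$ ample. By (7), we have $\theta(a_j)\in\Delta(X'')$. Proposition 2.2 represents this class by a rational cycle, which we may take to be defined over a finite extension of the fraction field. Its specialization is a rational cycle $R_j$ on $M_0$ satisfying
$$\lambda(y)\cdot R_j=(y,a_j)\qquad(y\in v^\perp).$$
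By (9), $C$ and $\sum_jR_j$ pair equally with all of $H^2(M_0,\mathbb Q_\ell)$. They are therefore numerically equivalent. ∎

This completes the proofs of Theorems A and C. For Corollary B, Theorem A shows that an indecomposable effective class lies in $\Delta(X)$ and is represented by a single rational curve. It is primitive by (1), and the bound on its square holds throughout $\Delta(X)$.
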